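\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\setlist[enumerate,2]{label=\textup{(\roman*)}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\pr}{\mathsf{u}}
\newcommand{\ot}{\otimes}
\newcommand{\hoch}{\mathsf{HH}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\der}{\mathsf{Der}_\FF}
\newcommand{\ad}{\mathsf{ad}}
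\newcommand{\im}{\mathsf{im}\,}
\renewcommand{\gcd}{\mathsf{gcd}}
\newcommand{\modd}[1]{\ (\mathsf{mod}\ #1)}

\begin{document}

\title[A short proof of the Lopes--Solotar theorem]{A short proof of the Lopes--Solotar theorem on the Hochschild cohomology of subalgebras of the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{MSC Numbers (2020)}: 16E40, 16W25, 16S32, 16S36\hfill\newline
\textbf{Keywords}: Ore extension, Hochschild cohomology, Gerstenhaber bracket, Witt algebra}

\begin{abstract}
Let $\FF$ be a field of characteristic $0$ and, for $0\neq h\in\FF[x]$, let $\A_h$ be the algebra with generators $x,y$ and relation $yx-xy=h$. Lopes and Solotar determined the composition factors of $\hoch^2(\A_h)$ as a Lie module over $\hoch^1(\A_h)$, and decided when this module is semisimple. We give a short, self-contained proof of their theorem. The commutator of $\A_h$, divided by $h$, is a Hochschild $2$-cocycle modulo $\gcd(h,h')$. This identifies $\hoch^2(\A_h)$ with a subquotient of a localization of $\A_h$, on which the Gerstenhaber bracket is just the natural action of derivations. One commutator computation then gives the structure of both $\hoch^1(\A_h)$ and $\hoch^2(\A_h)$.
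\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\FF$ be a field of characteristic $0$, let $h\in\FF[x]$ be nonzero, and let $\A=\A_h$ be the unital $\FF$-algebra with generators $x,y$ and relation $yx-xy=h$. The Gerstenhaber bracket makes $\hoch^2(\A)$ a module over the Lie algebra $\hoch^1(\A)$ of outer derivations. The main theorem of Lopes and Solotar \cite{LS} describes this module, and our purpose is to prove that theorem in a simpler way.

The algebras $\A_h$ embed in the Weyl algebra $\A_1$, and they include the Jordan plane $\A_{x^2}$. Benkart, Lopes and Ondrus studied their structure in \cite{BLO1} and determined the Lie algebra $\hoch^1(\A)$ in \cite{BLO2}. The proof in \cite{LS} builds on those results. It constructs an explicit contracting homotopy for the minimal bimodule resolution of $\A$, uses it to lift derivations to the resolution, as required by the method of Su\'arez-\'Alvarez \cite{SA17}, and simplifies the lifts through a series of congruences. Since then, Kordon and Lambre \cite{KL} have recomputed the cohomology spaces with a spectral sequence, Karada\u{g} et al.\ \cite{KMOOW} have computed brackets for the Jordan plane on a twisted tensor product resolution, and Su\'arez-\'Alvarez \cite{SA24} has made $\hoch^1(\A_{x^n})$ explicit. We know of no other proof of the theorem for general $h$.

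Our proof needs no resolution, homotopy or lifting. It represents each class in $\hoch^2(\A)$ by a multiple of the commutator. Every derivation respects commutators, so the bracket can be read off from the Leibniz rule. We use only the definition of the bracket on cochains and the correspondence between $2$-cocycles and square-zero extensions. The facts we need about $\A$ and $\hoch^1(\A)$ are proved along the way.

Section~\ref{S:comm} treats commutators and derivations, and Section~\ref{S:HH2} computes the vector space $\hoch^2(\A)$. In Section~\ref{S:Gerst} we identify the bracket and deduce the theorem.

To state the results, set $g=\gcd(h,h')$ and $\pi=h/g$. Let $\BB\supseteq\A$ be the algebra obtained by allowing coefficients in $\FF(x)$. Every derivation of $\A$ extends uniquely to $\BB$. The new ingredient is the following.

\begin{thmA}[Theorem~\ref{T:bracket}]
There is an isomorphism of $\hoch^1(\A)$-modules
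\[
h^{-1}\A/\pi^{-1}\A\cong\hoch^2(\A),
\]
where derivations act on the left-hand side through their extensions to $\BB$. It sends $q$ to the unique class whose reduction modulo $g\A$ is represented by the cocycle $(a,b)\mapsto\frac12\,q[a,b]$.
\end{thmA}

From it we obtain \cite[Thm.\ C]{LS}, in the full form given in Section~6.3 of that paper. Here is an abridged statement.

\begin{thmB}[Lopes--Solotar; \textit{cf.}\ Theorem~\ref{T:main}]
Suppose that $g\neq1$, and let $m_h+1$ be the largest multiplicity of an irreducible factor of $h$.
\begin{enumerate}
\item The $\hoch^1(\A)$-module $\hoch^2(\A)$ has a filtration of length $m_h$ with semisimple factors.
\item Its composition factors are pairwise non-isomorphic. Each is a finite scalar extension of the polynomial part of an intermediate series module for the Witt algebra.
\item Its length is the number of irreducible factors of $g$, with multiplicities.
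\item It is semisimple exactly when $h$ is cube free.
\end{enumerate}
\end{thmB}

Several of the supporting arguments have earlier sources. Lemma~\ref{L:comm} extends facts from \cite{BLO1} to negative powers of the factors of $h$. Proposition~\ref{P:der} and parts (a) and (b) of Proposition~\ref{P:HH1} are due to \cite{BLO2}, where derivations are also found by integrating $D(x)$. The isomorphism $\hoch^2(\A)\cong\A/g\A$ is from \cite{LS}, and we compute the coboundaries as is done there. The filtration, Lemma~\ref{L:V} and the element that detects the failure of semisimplicity also come from \cite{LS}. The cocycle of Theorem~A is a variant of the classical Poisson bracket attached to an almost commutative algebra. The positive characteristic results of \cite{LS} are independent of Theorem~B and are not considered here.

We now fix the remaining notation; our $y$ is the $\hat y$ of \cite{LS}. Put $\R=\FF[x]$ and write
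\[
h=\lambda\,\pr_1^{\alpha_1}\cdots\pr_t^{\alpha_t},
\]
with $\lambda\in\FF^\times$ and distinct monic irreducible polynomials $\pr_j$, numbered so that $\alpha_j\geq2$ for $j\leq k$ and $\alpha_j=1$ for $j>k$. Thus $g=\prod_j\pr_j^{\alpha_j-1}$ and $\pi=\lambda\prod_j\pr_j$. Let $\Gamma$ be the subgroup of $\FF(x)^\times$ generated by $\FF^\times$ and the $\pr_j$, and let $\nu_j(f)\in\ZZ$ be the exponent of $\pr_j$ in $f\in\Gamma$. A prime denotes $d/dx$, and $\partial$ denotes $d/dy$.

The \textit{Witt algebra} is $\W=\FF[y]\partial$, with basis $w_m=y^{m+1}\partial$ for $m\geq-1$. For $\mu\in\FF$, the $\W$-module $V_\mu$ of tensor densities is $\FF[y]$ with the action
\begin{equation}\label{E:V}
(v\partial).p=v\,\partial p-\mu\,p\,\partial v,\qquad\text{that is,}\qquad w_m.y^\ell=(\ell-(m+1)\mu)\,y^{m+\ell}.
\end{equation}
With $m,\ell\in\ZZ$, the same formula defines an intermediate series module $\FF[y^{\pm1}]$ for the Virasoro algebra, which contains $V_\mu$ as a $\W$-submodule.

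\section{Some results on commutators and derivations}\label{S:comm}

Let $\delta$ be the derivation $f\mapsto hf'$ of $\FF(x)$. Then $\A$ and $\BB$ are the Ore extensions $\R[y;\delta]$ and $\FF(x)[y;\delta]$. Each element of $\BB$ is uniquely of the form $\sum_nb_ny^n$ with $b_n\in\FF(x)$, and it lies in $f\A$ exactly when all $b_n$ lie in $f\R$. For $a,b\in\FF(x)$, the rule $y^mb=\sum_i\binom mi\delta^i(b)y^{m-i}$ gives
\begin{equation}\label{E:comm}
[ay^m,by^n]=\sum_{i\geq1}\left(\binom mi a\,\delta^i(b)-\binom ni b\,\delta^i(a)\right)y^{m+n-i}.
\end{equation}

If $f\in\Gamma$, then $\pi f'/f=\sum_j\nu_j(f)\,\pi\pr_j'/\pr_j$ is a polynomial, and it is congruent to $\nu_j(f)\pi'$ modulo $\pr_j$. For $r\in\R$ we have $\delta(fr)=fg\big((\pi f'/f)r+\pi r'\big)$. Hence
\begin{equation}\label{E:delta}
\delta(f\R)\subseteq fg\R\qquad\text{and}\qquad\delta(fr)\equiv\nu_j(f)\,\pi'fgr\modd{\pr_jfg\R}.
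\end{equation}

\begin{lemma}\label{L:comm}
Let $e,f\in\Gamma$. The following hold:
\begin{enumerate}
\item $f\A=\A f$, and hence $(e\A)(f\A)=ef\A$;
\item $[\A,\A]\subseteq h\A$ and $[e\A,f\A]\subseteq efg\A$;
\item the centralizer of $x$ in $\BB$ is $\FF(x)$, and $[f\A,x]=fh\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $f$ fixes $x$ and sends $y$ to $f^{-1}yf=y+\delta(f)/f\in y+\R$. It therefore maps $\A$ onto $\A$, which proves (a). Part (b) follows from \eqref{E:comm}, because $\delta(\R)\subseteq h\R$ and $\delta^i(f\R)\subseteq fg^i\R$. Again by \eqref{E:comm}, $[ay^m,x]$ is $mahy^{m-1}$ plus terms of lower degree in $y$ with coefficients in $ah\R$. This gives the centralizer, and induction on the degree gives $[f\A,x]=fh\A$.
\end{proof}

Part (b) of the next lemma is a form of Hermite's reduction for integrals of rational functions.

\begin{lemma}\label{L:poles}
\leavevmode
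\begin{enumerate}
\item Let $r\in\FF(x)$. If $\delta(r)\in\R$, then $r\in g^{-1}\R$. If $\delta(r)\in g\R$, then $r\in\R$.
\item $\R=\delta(g^{-1}\R)+g\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses in (a) say that $r'\in h^{-1}\R$ and $r'\in\pi^{-1}\R$, respectively. Both claims follow because, in characteristic $0$, differentiation raises the order of each pole by exactly one. By \eqref{E:delta} and (a), $\delta$ induces an injection $g^{-1}\R/\R\to\R/g\R$. The two spaces have the same finite dimension, so this map is onto.
\end{proof}

For $b\in\BB$ put $\ad_b=[b,-]$. For $f\in\R$, let $D_f$ be the derivation of $\BB$ which vanishes on $\FF(x)$ and sends $y$ to $f$; it preserves $\A$. Note that $\ad_r=-D_{\delta(r)}$ for $r\in g^{-1}\R$.

\begin{prop}\label{P:der}
\leavevmode
\begin{enumerate}
\item The derivations of $\A$ are the restrictions of the maps $\ad_b+D_f$, with $b\in g^{-1}\A$ and $f\in g\R$.
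\item If such a derivation of $\A$ is inner, then $b\in\A$.
\item Let $e\in\Gamma$. Each derivation of $\A$ has a unique extension to $\BB$, and this extension preserves $e\A$. The inner derivations of $\A$ and the $D_f$ with $f\in g\R$ map $e\A$ into $eg\A$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{L:comm}(b), $\ad_b$ preserves $e\A$ if $b\in g^{-1}\A$, and maps it into $eg\A$ if $b\in\A$. If $f\in g\R$, then $D_f$ maps $\A$ into the ideal $g\A$, and so maps $e\A$ into $eg\A$. Extensions are unique because $\BB$ is generated by $\A$ and inverses of elements of $\R$. Thus (c) will follow from (a).

Let $D$ be a derivation of $\A$. By Lemma~\ref{L:comm}(c), $D(x)=[b,x]$ for some $b=\sum_{n\geq1}b_ny^n\in\BB$. The derivation $D-\ad_b:\A\to\BB$ vanishes on $\R$. Applying it to $[y,x]=h$ shows that the element
\[
f=(D-\ad_b)(y)=D(y)+\sum_{n\geq1}\delta(b_n)y^n
\]
commutes with $x$, and hence lies in $\FF(x)$. Since $D(y)\in\A$, comparing coefficients gives $f\in\R$ and $\delta(b_n)\in\R$ for all $n$. So $D=\ad_b+D_f$, and $b\in g^{-1}\A$ by Lemma~\ref{L:poles}(a). By Lemma~\ref{L:poles}(b), $f=\delta(r)+f_1$ with $r\in g^{-1}\R$ and $f_1\in g\R$. Then $D=\ad_{b-r}+D_{f_1}$, proving (a).

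For (b), suppose that $\ad_b+D_f=\ad_a$ with $a\in\A$. Evaluating at $x$ gives $b-a\in\FF(x)$, and evaluating at $y$ gives $\delta(b-a)=f\in g\R$. Hence $b-a\in\R$, by Lemma~\ref{L:poles}(a).
\end{proof}

In particular, $e\A/ed\A$ is an $\hoch^1(\A)$-module for all $e\in\Gamma$ and all divisors $d$ of $g$. One such module is $h^{-1}\A/\pi^{-1}\A$.

\section{The vector space $\hoch^2(\A_h)$}\label{S:HH2}

Let $\C=\A/g\A=(\R/g\R)[y]$, a commutative algebra. In this section we show that reduction modulo $g$ loses no information about $\hoch^2(\A)$.

We use normalized Hochschild cochains. A $2$-cocycle $\phi$ with values in an $\A$-bimodule $M$ defines an algebra $E_\phi=\A\oplus M$, with product
\[
(a,m)(b,n)=(ab,\ an+mb+\phi(a,b)).
\]
Every square-zero extension of $\A$ by $M$, equipped with a linear section preserving $1$, is of this form. The cocycle $\phi$ is a coboundary if and only if $E_\phi\to\A$ has a section which is an algebra homomorphism \cite[Sec.\ 9.3]{Wei}.

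Let $X=(x,0)$ and $Y=(y,0)$, and set $\omega(\phi)=[Y,X]-h(X)\in M$. Explicitly, if $h=\sum_sh_sx^s$, then
\begin{equation}\label{E:omega}
\omega(\phi)=\phi(y,x)-\phi(x,y)-\sum_sh_s\sum_{i=1}^{s-1}\phi(x^i,x)\,x^{s-1-i}.
\end{equation}

\begin{prop}\label{P:HH2}
The map $\omega$ induces isomorphisms $\hoch^2(\A)\to\C$ and $\HH^2(\A,\C)\to\C$. Reduction modulo $g\A$ is an isomorphism $\hoch^2(\A)\to\HH^2(\A,\C)$.
\end{prop}

\begin{proof}
Replacing $X$ and $Y$ by $X+m$ and $Y+n$, with $m,n\in M$, changes $[Y,X]-h(X)$ by
\[
T(m,n)=[n,x]+[y,m]-\sum_sh_s\sum_{i=0}^{s-1}x^i\,m\,x^{s-1-i}.
\]
An algebra section of $E_\phi\to\A$ is the same as a pair of lifts of $x$ and $y$ satisfying the defining relation. So $\phi$ is a coboundary if and only if $\omega(\phi)\in\im T$.

If $M=\C$, then $T(m,n)=-h'm=0$. If $M=\A$, then Lemma~\ref{L:comm} gives $T(0,\A)=h\A$ and $T(m,n)\equiv-h'm\modd{h\A}$, so that $\im T=h\A+h'\A=g\A$. Thus $\omega$ induces injections $\hoch^2(\A)\to\C$ and $\HH^2(\A,\C)\to\C$. By \eqref{E:omega}, the first is the composite of the reduction map with the second. It now suffices to show that the first is onto.

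Given $a\in\A$, choose $b\in\BB$ with $[b,x]=a$. Then $[b,\R]\subseteq\A$, by the Leibniz rule. In $\BB[\varepsilon]/(\varepsilon^2)$, put
\[
Y=y+\varepsilon b\qquad\text{and}\qquad E=\varepsilon\A\oplus\bigoplus_{n\geq0}\R Y^n.
\]
Since $Yr=rY+\delta(r)+\varepsilon[b,r]$ for $r\in\R$, the space $E$ is stable under left multiplication by $Y$, as well as by $\R$ and $\varepsilon\A$. It is therefore a subalgebra, and setting $\varepsilon=0$ makes it a square-zero extension of $\A$ by $\varepsilon\A\cong\A$. As $[Y,x]-h=\varepsilon a$, the cocycle $\phi$ of the linear section $ry^n\mapsto rY^n$ has $\omega(\phi)=a$.
\end{proof}

\section{The Gerstenhaber bracket}\label{S:Gerst}

We first identify the action of $\hoch^1(\A)$ on $\hoch^2(\A)$. We then compute the modules $f\A/\pr_jf\A$, from which both $\hoch^1(\A)$ and $\hoch^2(\A)$ are built, and conclude with the main theorem and an example.

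\subsection{The commutator as a cocycle}

By definition \cite{Ger}, the bracket of a derivation $D$ with a $2$-cochain $\phi$ is
\begin{equation}\label{E:bracket}
[D,\phi](a,b)=D(\phi(a,b))-\phi(D(a),b)-\phi(a,D(b)).
\end{equation}
As $D$ preserves $g\A$, the same formula makes $\der(\A)$ act on $\HH^2(\A,\C)$. The reduction isomorphism of Proposition~\ref{P:HH2} commutes with these actions.

For $q\in h^{-1}\A$ we have $q[\A,\A]\subseteq\A$, so we can define a normalized cochain
\[
\kappa_q:\A\ot\A\to\C,\qquad\kappa_q(a,b)=\tfrac12\,q[a,b]+g\A.
\]

\begin{thm}\label{T:bracket}
Each $\kappa_q$ is a cocycle, and $q\mapsto\kappa_q$ induces an isomorphism of $\hoch^1(\A)$-modules
\[
h^{-1}\A/\pi^{-1}\A\longrightarrow\HH^2(\A,\C)\cong\hoch^2(\A).
\]
\end{thm}

\begin{proof}
The coboundary of $2\kappa_q$, evaluated at $(a,b,c)$, is the class of
\[
aq[b,c]-q[ab,c]+q[a,bc]-q[a,b]c=[a,q][b,c]+q[b,[a,c]].
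\]
By Lemma~\ref{L:comm}, the two terms on the right lie in $(h^{-1}g\A)(h\A)$ and $(h^{-1}\A)(hg\A)$, both of which equal $g\A$. So $\kappa_q$ is a cocycle.

Since $\kappa_q$ vanishes on $\R\ot\R$, formula \eqref{E:omega} gives $\omega(\kappa_q)=qh+g\A$. Right multiplication by $h$ maps $h^{-1}\A$ bijectively onto $\A$, and $\pi^{-1}\A$ onto $g\A$. By Proposition~\ref{P:HH2}, our map is well defined and bijective.

Finally, for every derivation $D$ the Leibniz rule gives
\[
D(q[a,b])-q[D(a),b]-q[a,D(b)]=D(q)[a,b].
\]
By \eqref{E:bracket}, this says that $[D,\kappa_q]=\kappa_{D(q)}$.
\end{proof}

\begin{remark}
Under the identification $\omega:\hoch^2(\A)\to\A/g\A$, the theorem reads $[D,c]=D(c)-c\,h^{-1}D(h)$. The bimodule $h^{-1}\A$ is the one suggested by Van den Bergh duality \cite{VdB}, since the Nakayama automorphism of $\A$ is conjugation by $h$, namely $x\mapsto x$, $y\mapsto y+h'$ (see \cite[Sec.\ 3]{LS}). We do not use this.
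\end{remark}

\subsection{The Witt algebra and $\hoch^1(\A)$}

From now on we assume that $g\neq1$, that is, $k\geq1$. For $1\leq j\leq k$, let
\[
\KK_j=\R/\pr_j\R\qquad\text{and}\qquad\W_j=\KK_j\ot\W=\KK_j[y]\partial.
\]
We regard $\W_j$ as a Lie algebra over $\FF$. It acts on $\KK_j\ot V_\mu=\KK_j[y]$ by \eqref{E:V}.

\begin{lemma}\label{L:V}
The $\W_j$-modules $\KK_j\ot V_\mu$, for $0\neq\mu\in\FF$, are irreducible and pairwise non-isomorphic. In particular, $\W_j$ is simple.
\end{lemma}

\begin{proof}
Applying $\partial$ repeatedly, we find a nonzero $c\in\KK_j$ in any nonzero submodule. The elements $(v\partial).c=-\mu c\,\partial v$ then exhaust $\KK_j[y]$. The module determines $\mu$, because $y\partial$ acts as $-\mu$ on the kernel of $\partial$. The case $\mu=1$ is the adjoint module.
\end{proof}

Write $a\mapsto\bar a$ for the quotient map $\A\to\A/\pr_j\A=\KK_j[y]$. Since $\pi$ is square free, $\overline{\pi'}$ is a nonzero element of $\KK_j$. So the linear map
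\[
\rho_j:g^{-1}\A\to\W_j,\qquad\rho_j(g^{-1}a)=(\alpha_j-1)\,\overline{\pi'}\,\bar a\,\partial,
\]
is onto, with kernel $\pr_jg^{-1}\A\supseteq\A$.

\begin{lemma}\label{L:layer}
Let $f\in\Gamma$ and $\mu=\nu_j(f)/(1-\alpha_j)$. Identify $f\A/\pr_jf\A$ with $\KK_j\ot V_\mu$ by $fa\mapsto\bar a$. Then, for every $b\in g^{-1}\A$, the map $\ad_b$ acts on this space as $\rho_j(b)$.
\end{lemma}

\begin{proof}
By linearity, take $b=g^{-1}ry^m$ and $a=sy^n$, with $r,s\in\R$. In the expansion \eqref{E:comm} of $[b,fa]$, the terms with $i\geq2$ lie in $fg\A\subseteq\pr_jf\A$. Using \eqref{E:delta} and $\nu_j(g^{-1})=1-\alpha_j$, we obtain, modulo $\pr_jf\A$,
\begin{align*}
[b,fa]&\equiv\big(m\,g^{-1}r\,\delta(fs)-n\,fs\,\delta(g^{-1}r)\big)\,y^{m+n-1}\\
&\equiv f\,\pi'rs\,\big(m\,\nu_j(f)+n(\alpha_j-1)\big)\,y^{m+n-1}\\
&=f\,(\alpha_j-1)\,\pi'rs\,(n-m\mu)\,y^{m+n-1}.
\end{align*}
By \eqref{E:V}, this corresponds to $\rho_j(b).\bar a$.
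\end{proof}

Put $\theta=\pr_1\cdots\pr_k$ and $m_h=\max_j(\alpha_j-1)$. Let $\mathcal Z$, $\mathcal L$ and $\mathcal N$ be the images in $\hoch^1(\A)$ of
\[
\{D_f\mid f\in g\R\},\qquad\{\ad_b\mid b\in g^{-1}\A\}\qquad\text{and}\qquad\{\ad_b\mid b\in\theta g^{-1}\A\},
\]
respectively. By Proposition~\ref{P:der}, $\hoch^1(\A)=\mathcal Z\oplus\mathcal L$, and $b\mapsto\ad_b$ identifies the Lie algebra $g^{-1}\A/\A$ with $\mathcal L$. We can therefore view $\rho_j$ as a map on $\hoch^1(\A)$ which vanishes on $\mathcal Z$.

\begin{prop}\label{P:HH1}
\leavevmode
\begin{enumerate}
\item $\mathcal Z$ is the center of $\hoch^1(\A)$, and $\mathcal L$ is its derived subalgebra.
\item The map $\rho=(\rho_1,\dots,\rho_k):\hoch^1(\A)\to\W_1\oplus\cdots\oplus\W_k$ is a surjective Lie homomorphism. Its kernel is $\mathcal Z\oplus\mathcal N$, which is the largest nilpotent ideal of $\hoch^1(\A)$. The largest nilpotent ideal of $\mathcal L$ is $\mathcal N$.
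\item For $f\in\Gamma$ and $j\leq k$, the $\hoch^1(\A)$-module $f\A/\pr_jf\A$ is the pullback along $\rho_j$ of $\KK_j\ot V_\mu$, where $\mu=\nu_j(f)/(1-\alpha_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The $D_f$ commute with each other, and $[D_f,\ad_b]=\ad_{D_f(b)}$. For $f\in g\R$ and $b\in g^{-1}\A$ we have $D_f(b)\in\A$, so $\mathcal Z$ is central and the derived subalgebra is contained in $\mathcal L$. Equality holds because $D_1=\partial$ maps $g^{-1}\A$ onto itself.

Suppose that $b\in g^{-1}\A$ has central image in $\hoch^1(\A)$. Then $D_1(b)\in\A$, so after subtracting an element of $\A$ we may assume that $b\in g^{-1}\R$. Moreover $[g^{-1}y,b]=g^{-1}\delta(b)\in\A$, so $b\in\R$ by Lemma~\ref{L:poles}(a). Hence the center is exactly $\mathcal Z$.

(b) For $f=g^{-1}$, Lemma~\ref{L:layer} gives $\mu=1$, the adjoint module. Multiplying by the scalar $(\alpha_j-1)\overline{\pi'}\in\KK_j$, we get $\rho_j([b,b_1])=[\rho_j(b),\rho_j(b_1)]$ for $b,b_1\in g^{-1}\A$. So $\rho$ is a homomorphism. By the Chinese Remainder Theorem, it is onto and has kernel $\mathcal Z\oplus\mathcal N$.

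By Lemma~\ref{L:comm}(b), $[\theta g^{-1}\A,\theta^ig^{-1}\A]\subseteq\theta^{i+1}g^{-1}\A$. As $g$ divides $\theta^{m_h}$, the kernel is nilpotent. Since the $\W_j$ are simple, $\rho$ annihilates every nilpotent ideal of $\hoch^1(\A)$ or of $\mathcal L$.

(c) Lemma~\ref{L:layer} gives the action of $\mathcal L$, and $\mathcal Z$ acts as zero by Proposition~\ref{P:der}(c).
\end{proof}

\subsection{The Lie module $\hoch^2(\A)$}

We identify $\hoch^2(\A)$ with $h^{-1}\A/\pi^{-1}\A$ by Theorem~\ref{T:bracket}. For $0\leq i\leq m_h$, set
\[
\Theta_i=\prod_{j=1}^k\pr_j^{\min\{\alpha_j-1,\,i\}}\qquad\text{and}\qquad P_i=\Theta_ih^{-1}\A/\pi^{-1}\A.
\]
Under $\omega$, the space $P_i$ corresponds to $\Theta_i\A/g\A$, so this is the filtration of \cite{LS}. For $1\leq j\leq k$ and $0\leq i\leq\alpha_j-2$, let $\overline V_{ij}$ be the pullback along $\rho_j$ of the $\W_j$-module $\KK_j\ot V_{\mu_{ij}}$, where
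\[
\mu_{ij}=\frac{\alpha_j-i}{\alpha_j-1}.
\]

\begin{thm}[Lopes--Solotar]\label{T:main}
Let $\FF$ have characteristic $0$ and assume that $\gcd(h,h')\neq1$. Under the Gerstenhaber bracket, the $\hoch^1(\A)$-module $\hoch^2(\A)$ has the following properties.
\begin{enumerate}
\item The $P_i$ are submodules, and $\hoch^2(\A)=P_0\supsetneq P_1\supsetneq\cdots\supsetneq P_{m_h}=0$.
\item For $0\leq i<m_h$, the factor $S_i=P_i/P_{i+1}$ is semisimple, with
\[
S_i\cong\bigoplus_{j\,:\,\alpha_j\geq i+2}\overline V_{ij}.
\]
More precisely:
\begin{enumerate}
\item the nilpotent radical $\mathcal Z\oplus\mathcal N$ annihilates $S_i$, which is thus a module over $\W_1\oplus\cdots\oplus\W_k$;
\item each $\overline V_{ij}=\KK_j\ot V_{\mu_{ij}}$ is irreducible;
\item $\W_j$ acts on $\overline V_{ij}$ by the $\KK_j$-linear extension of \eqref{E:V}, and $\W_l$ acts as zero for $l\neq j$;
\item $\overline V_{ij}\cong\overline V_{i'j'}$ only when $(i,j)=(i',j')$.
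\end{enumerate}
\item The composition factors of $\hoch^2(\A)$ are the $\overline V_{ij}$, each occurring once. Its length is $\sum_{j=1}^k(\alpha_j-1)$, the number of irreducible factors of $\gcd(h,h')$, with multiplicities.
\item $\hoch^2(\A)$ is semisimple if and only if $m_h=1$, that is, if and only if $h$ is cube free.
\end{enumerate}
\end{thm}

\begin{proof}
The $P_i$ are submodules by Proposition~\ref{P:der}(c). We have $\Theta_0=1$ and $\Theta_{m_h}=g$, and for $i<m_h$ the quotient $\Theta_{i+1}/\Theta_i=\prod_{\alpha_j\geq i+2}\pr_j$ is not constant. This proves (a).

Fix $i<m_h$ and put $f=\Theta_ih^{-1}$. By the Chinese Remainder Theorem, applied to each coefficient, the natural module map
\[
S_i\longrightarrow\bigoplus_{j\,:\,\alpha_j\geq i+2}f\A/\pr_jf\A
\]
is bijective. For these $j$ we have $\nu_j(f)=i-\alpha_j$, so the $j$-th summand is $\overline V_{ij}$ by Proposition~\ref{P:HH1}(c). Now (i) and (iii) follow from Proposition~\ref{P:HH1}(b), and (ii) follows from Lemma~\ref{L:V}, as $\mu_{ij}\neq0$. The module $\overline V_{ij}$ determines $j$, since only $\W_j$ acts non-trivially on it. By Lemma~\ref{L:V} it then determines $\mu_{ij}$, and hence $i$. This proves (b), and (c) follows by counting the pairs $(i,j)$.

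If $m_h=1$, then $\hoch^2(\A)=S_0$ is semisimple. Suppose instead that some $\alpha_j\geq3$. If $\hoch^2(\A)$ were semisimple, it would be the direct sum of its composition factors, and $\mathcal N$ would annihilate it. However,
\[
[\theta g^{-1}y,\,h^{-1}]=-\frac{\theta}{g}\cdot\frac{h'}{h}
\]
has a pole of order $\alpha_j-1\geq2$ at $\pr_j$, so it does not lie in $\pi^{-1}\A$. This proves (d).
\end{proof}

\subsection{A special case}

\begin{exam}[$h=x^n$]
Let $n\geq2$. Then $\mathcal L=x^{1-n}\A/\A$ and $\hoch^2(\A)=x^{-n}\A/x^{-1}\A$, with $\mathcal L$ acting by commutators. The element $\frac1{n-1}x^{1-n}y^{m+1}$ lifts $w_m$. Since $\delta(x^s)=sx^{s+n-1}$, formula \eqref{E:comm} gives, modulo $x^{i-n+1}\A$,
\[
\Big[\tfrac1{n-1}\,x^{1-n}y^{m+1},\ x^{i-n}y^\ell\Big]\equiv\Big(\ell-(m+1)\tfrac{n-i}{n-1}\Big)\,x^{i-n}y^{m+\ell}.
\]
The composition factors are therefore the modules $V_{(n-i)/(n-1)}$ for $0\leq i\leq n-2$, one for each order of pole from $n$ down to $2$. For the Jordan plane, $\hoch^2(\A_{x^2})\cong V_2$.
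\end{exam}

\end{document}
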